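# A short proof of the gradient estimate for the insulated conductivity problem with $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Yang and Zhu proved that a $p$-harmonic potential between two $C^{1,1}$ insulators at distance $\varepsilon$ satisfies $|\nabla u|\le C(\varepsilon+|x'|^2)^{-1/2}\operatorname{osc}u$, with the oscillation taken locally. We prove this theorem in full, with an explicit constant, by one application of the second derivative test. The test function is built from the hyperbolic distance of a ball. We then deduce their improved bound for $n\ge3$ and their bound for $p>n+1$. In the latter we reach the endpoint exponent and remove the convexity assumption.

## 1. Introduction

### Setting and main theorem

Let $n\ge2$, $1<p<\infty$ and $0<\varepsilon<1$, and write $x=(x',x_n)\in\mathbb R^{n-1}\times\mathbb R$. Let $h_1,h_2$ be $C^{1,1}$ functions on $\{|x'|<1\}$ such that, for some $c_1,\kappa>0$,
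$$
h_i(0)=0,\qquad \nabla h_i(0)=0,\qquad \operatorname{Lip}(\nabla h_i)\le\kappa,\qquad h_1-h_2\ge c_1|x'|^2 .
$$
These are the hypotheses of [DYZ], where the $C^{1,1}$ bound is called $c_2$. Put $f_+=\frac\varepsilon2+h_1$ and $f_-=-\frac\varepsilon2+h_2$. Let $\Gamma_\pm$ be the graph of $f_\pm$, let $\Gamma=\Gamma_+\cup\Gamma_-$, and set
$$
\Omega_{z,r}=\{x: f_-(x')<x_n<f_+(x'),\ |x'-z'|<r\},\qquad \Omega_r=\Omega_{0,r},\qquad \rho(z)=(\varepsilon+|z'|^2)^{1/2}.
$$
We use the outer normals $N=(-\nabla f_+,1)$ on $\Gamma_+$ and $N=(\nabla f_-,-1)$ on $\Gamma_-$.

Throughout, $u\in W^{1,p}(\Omega_1)$ is a weak solution of
$$
\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0\ \text{ in }\Omega_1,\qquad \nabla u\cdot N=0\ \text{ on }\Gamma .
$$
This means that $\int_{\Omega_1}|\nabla u|^{p-2}\nabla u\cdot\nabla\eta=0$ for every $\eta\in W^{1,p}(\Omega_1)$ that vanishes near $\{|x'|=1\}$.

**Theorem 1** ([DYZ, Theorem 1.1], with an explicit constant). *Let*
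$$
\theta=\min\Big\{\frac14,\ \frac1{4\kappa},\ \Big(\frac{\min\{1,c_1\}}{2\kappa}\Big)^{1/2}\Big\}.
$$
*For every $z\in\Omega_{1/2}$,*
$$
|\nabla u(z)|\le\frac{4(n+p-2)}{(p-1)\,\theta}\ \frac1{\rho(z)}\ \operatorname*{osc}_{\Omega_{z,\rho(z)/4}}u .
$$

### Previous work

For $p=2$, the upper bound $\varepsilon^{-1/2}$ in all dimensions is due to Bao, Li and Yin [BLY]. For $n\ge3$ it was improved by Li and Yang [LY] and, for balls and $n\ge4$, by Weinkove [We], who used a Bernstein argument. Dong, Li and Yang [DLY] found the optimal exponent. The recent maximum principle approaches of Ma [M] and Chen [Ch] concern $p=2$, with $C^{2,\gamma}$ and spherical inclusions respectively. See [DY] for a survey.

For general $p$, the only proof of Theorem 1 that I know is the original one [DYZ, §2]. It establishes mean oscillation estimates for $\nabla u$ in three ranges of radii. These use two flattenings with reflections, comparison with $p$-harmonic functions, and the $C^{1,\alpha}$ excess decay estimate. A stopping time argument and a Caccioppoli inequality complete the proof.

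The appendix of [DYZ] gives a Bernstein proof of a weaker statement. It needs strictly convex $C^{2,\mathrm{Dini}}$ inclusions, treats $p<2$ and $p>2$ separately, and has $\|u\|_{L^\infty(\Omega_1)}$ in place of the local oscillation.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It rests on two observations about the Poincaré metric of a ball that is centred in the neck and has radius $\theta\rho$.

* The part of the neck inside the ball is convex for this metric. The inequality we need follows from Taylor's formula, and it disposes of the boundary.
* The directions of a geodesic at its two ends are mirror images. Hence the equations at the two ends cancel exactly, for every $p$.

The proof needs no flattening, approximation or iteration, and no case distinction in $p$ or in the size of $\rho$. No knowledge of hyperbolic geometry is needed to read it.

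Doubling variables with a concave modulus is the method of Ishii and Lions [IL]; see [BP] for Neumann problems. The mirror variation is the analytic form of coupling by reflection [LR, AC]. Making a boundary convex by a conformal change of metric is an idea of F.-Y. Wang [Wa]. Here a single explicit metric both localises the estimate and makes the boundary convex, uniformly in $\varepsilon$.

In Section 3 we deduce two further bounds.

**Theorem 2.** *There are $C,\gamma>0$, depending only on $n,p,c_1,\kappa$, such that for all $z\in\Omega_{1/2}$:*

*(a) if $n\ge3$, then $|\nabla u(z)|\le C\rho(z)^{-1+\gamma}\operatorname{osc}_{\Omega_1}u$;*

*(b) if $p>n+1$, then $|\nabla u(z)|\le C\rho(z)^{-n/(p-1)}\operatorname{osc}_{\Omega_1}u$.*

Part (a) is [DYZ, Theorem 1.2]. We replace its change of variables and the Krylov–Safonov theorem by a radial barrier. Part (b) strengthens [DYZ, Theorem 1.3], which gives $\rho^{-(n+2\delta)/(p-1)}$ for every $\delta>0$ and assumes strictly convex $C^2$ inclusions. To my knowledge (b) is new. For $n=2$ its exponent is optimal, by the lower bound in [DYZ, Theorem 1.4]. We do not reprove that lower bound or the large-dimension estimate [DYZ, Theorem 1.5].

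### Standard facts used

We use two classical qualitative facts, for fixed $\varepsilon$. Both are also used in [DYZ]. No constant from either enters the proof.

**(F1)** $u\in C^1(\Omega_1\cup\Gamma)$, and $\nabla u\cdot N=0$ pointwise on $\Gamma$. This is the regularity theorem for the conormal problem [L]; see [A, Theorem 1.3] for a local statement.

**(F2)** Near a point of $\Omega_1$ where $\nabla u\ne0$, the equation is uniformly elliptic, so $u$ is smooth there [GT]. Expanding the divergence at such a point gives
$$
\sum_{i=1}^n\lambda_i\,\nabla^2u[\xi_i,\xi_i]=0,\qquad \lambda_1=p-1,\quad\lambda_2=\dots=\lambda_n=1, \tag{1}
$$
for every orthonormal basis $(\xi_i)$ with $\xi_1$ parallel to $\nabla u$.

## 2. Proof of Theorem 1

For $y\in\Omega_1\cup\Gamma$, let
$$
\delta(y)=\min\{f_+(y')-y_n,\ y_n-f_-(y')\}\ge0 .
$$
Call a ball $B=B_R(a)$ *admissible* if $a\in\Omega_1$, $|a'|+R<1$ and $\delta(a)\ge\kappa R^2$. For such a ball put
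$$
E=(\Omega_1\cup\Gamma)\cap B,\qquad \zeta(x)=R^2-|x-a|^2,\qquad d(x,y)=\frac{R\,|x-y|}{\sqrt{\zeta(x)\zeta(y)}} .
$$
(The function $d$ is the hyperbolic sine of half the Poincaré distance in $B$.) For $x\ne y$,
$$
\nabla_xd=d\,\Big(\frac{x-y}{|x-y|^2}+\frac{x-a}{\zeta(x)}\Big). \tag{2}
$$

**Lemma 3.** *Let $B$ be admissible, $x\in\Gamma\cap B$ and $y\in E\setminus\{x\}$. Then*
$$
(x-a)\cdot N(x)>0\qquad\text{and}\qquad \nabla_xd(x,y)\cdot N(x)>0 .
$$

*Proof.* For $x\in\Gamma_+$, Taylor's formula gives
$$
(x-y)\cdot N(x)=f_+(x')+\nabla f_+(x')\cdot(y'-x')-y_n\ge f_+(y')-y_n-\tfrac\kappa2|x'-y'|^2 .
$$
The computation on $\Gamma_-$ is symmetric. In both cases,
$$
(x-y)\cdot N(x)\ge\delta(y)-\tfrac\kappa2|x-y|^2 . \tag{3}
$$
Taking $y=a$ gives $(x-a)\cdot N(x)>\frac\kappa2R^2\ge\frac\kappa2\zeta(x)$. Inserting this and (3) in (2), we get $\nabla_xd\cdot N>d\,(-\frac\kappa2+\frac\kappa2)=0$. ∎

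**Proposition 4.** *Let $B$ be admissible, and let $k=3(n+p-2)/(p-1)$. Then*
$$
u(x)-u(y)\le\big(1-e^{-k\,d(x,y)}\big)\operatorname*{osc}_Eu\qquad\text{for all }x,y\in E .
$$

*Proof.* The function $d$, the facts (F1) and (F2), and the conclusions of Lemma 3 are invariant under translations and dilations. So we may assume $a=0$ and $R=1$.

Fix $M>\operatorname{osc}_Eu$ and put $\omega(s)=M(1-e^{-ks})$. Then $\omega'>0$ and $\omega''=-k\omega'$. It suffices to show that
$$
\Phi(x,y)=u(x)-u(y)-\omega(d(x,y))\le0\quad\text{on }E\times E .
$$
Suppose instead that $\sup\Phi>0$.

**Step 1: the supremum is attained at interior points.** Take a maximising sequence. Along it, $|x-y|$ stays bounded away from $0$, because $u$ is uniformly continuous on $E$. Also $d$ stays bounded, because $\omega(d)\le\operatorname{osc}_Eu<M$. Hence $\zeta(x)\zeta(y)=|x-y|^2/d^2$ is bounded away from $0$, so both points stay away from $\partial B$. The supremum is therefore attained at some $(x,y)\in E\times E$ with $x\ne y$.

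If $x\in\Gamma$, then (F1) and Lemma 3 give
$$
\nabla_x\Phi\cdot N=-\omega'\,\nabla_xd\cdot N<0 .
$$
Moving $x$ in the inward direction $-N$ would increase $\Phi$, which is impossible. Since $d$ is symmetric, the same argument excludes $y\in\Gamma$. So both points are interior, and
$$
\nabla u(x)=\omega'\,\nabla_xd,\qquad \nabla u(y)=-\omega'\,\nabla_yd . \tag{4}
$$

**Step 2: the two gradient directions are mirror images.** Put $\ell=|x-y|$ and $e=(x-y)/\ell$. Let $P\xi=\xi-2(\xi\cdot e)e$ be the reflection across $e^\perp$. By (2), $\nabla_xd=d\,V/\zeta(x)$ and $\nabla_yd=d\,W/\zeta(y)$, where
$$
V=x+\frac{\zeta(x)}\ell\,e,\qquad W=y-\frac{\zeta(y)}\ell\,e .
$$
The difference $V-W$ is parallel to $e$, and $V\cdot e=(1-x\cdot y)/\ell=-W\cdot e$. Hence $W=PV$. Moreover,
$$
|V|^2=1+\frac{\zeta(x)}{\ell^2}\big(\zeta(x)+2x\cdot(x-y)-\ell^2\big)=1+\frac{\zeta(x)\zeta(y)}{\ell^2}=1+\frac1{d^2}.
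$$
Complete $\xi_1=V/|V|$ to an orthonormal basis $(\xi_i)$. Then
$$
\nabla_xd=\frac{\sqrt{1+d^2}}{\zeta(x)}\,\xi_1,\qquad \nabla_yd=\frac{\sqrt{1+d^2}}{\zeta(y)}\,P\xi_1 . \tag{5}
$$
By (4) and (5), $\nabla u$ is nonzero at both points. Equation (1) holds at $x$ in the basis $(\xi_i)$, and at $y$ in the basis $(P\xi_i)$.

**Step 3: the second derivative test.** Put $d_i(t)=d(x+t\xi_i,\,y+tP\xi_i)$. All derivatives in $t$ below are taken at $t=0$. The function $t\mapsto\Phi(x+t\xi_i,\,y+tP\xi_i)$ has a maximum at $0$, so
$$
\nabla^2u(x)[\xi_i,\xi_i]-\nabla^2u(y)[P\xi_i,P\xi_i]\le\omega'\,\big(d_i''-k\,(d_i')^2\big).
$$
Multiply by $\lambda_i$ and sum over $i$. The left side vanishes by (1). Therefore
$$
k(p-1)\,(d_1')^2\le\sum_i\lambda_i\,d_i'' . \tag{6}
$$

Let $\sigma=1/\zeta(x)+1/\zeta(y)$. By (5), $(d_1')^2=(1+d^2)\sigma^2$.

To bound $d_i''$, note that $\xi_i-P\xi_i=2(\xi_i\cdot e)e$. So for small $t$,
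$$
d_i(t)=(\ell+2t\,\xi_i\cdot e)\exp G(t),\qquad G(t)=-\tfrac12\log\zeta(x+t\xi_i)-\tfrac12\log\zeta(y+tP\xi_i).
$$
In a unit direction $\xi$, the function $-\frac12\log\zeta$ has first derivative $x\cdot\xi/\zeta$ and second derivative $(\zeta+2(x\cdot\xi)^2)/\zeta^2\le2/\zeta^2$. Hence $|G'|\le\sigma$ and $G''\le2\sigma^2$. Also $\exp G(0)\le\sigma/2$, by the arithmetic–geometric mean inequality. It follows that
$$
d_i''=4(\xi_i\cdot e)\,G'\exp G(0)+d\,\big(G''+(G')^2\big)\le(2+3d)\sigma^2<3(1+d^2)\sigma^2 .
$$
Since $\sum_i\lambda_i=n+p-2$, inequality (6) gives $k(p-1)<3(n+p-2)$. This contradicts the definition of $k$. ∎

**Proof of Theorem 1.** Let $\rho=\rho(z)$ and $R=\theta\rho$. Since $\rho<2$, the choice of $\theta$ gives
$$
R\le\rho/4<\tfrac12,\qquad \kappa R^2\le R/2,\qquad 2\kappa R^2\le\varepsilon+c_1|z'|^2\le f_+(z')-f_-(z').
$$
By the last inequality, we can move $z$ vertically by at most $\kappa R^2$ to a point $a$ with $\delta(a)\ge\kappa R^2$. Then $B_R(a)$ is admissible, $|z-a|\le R/2$, and $E\subset\overline{\Omega_{z,\rho/4}}$.

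Apply Proposition 4 with $y=z$, divide by $|x-z|$, and let $x\to z$. This gives
$$
|\nabla u(z)|\le\frac{kR}{R^2-|z-a|^2}\operatorname*{osc}_Eu\le\frac{4k}{3\theta\rho}\operatorname*{osc}_{\Omega_{z,\rho/4}}u .\qquad∎
$$

**Remark (boundary gradient regularity is only a convenience).** The proof still works if, in place of (F1), we use only that $u$ is $C^1$ in $\Omega_1$ and continuous up to $\Gamma$.

Indeed, Step 1 only has to exclude a local maximum of $u-\varphi$ (or of $-u-\varphi$) at a point $x\in\Gamma$, where $\varphi$ is smooth and $\nabla\varphi(x)\cdot N(x)>0$. Suppose $u-\varphi$ has one. Put
$$
b(y)=(x-y)\cdot N(x)+\kappa|x-y|^2,\qquad \psi=\varphi+\tau(1-e^{-\Lambda b})/\Lambda .
$$
Choose $\tau>0$ small and then $\Lambda$ large. Near $x$, the field $F=|\nabla\psi|^{p-2}\nabla\psi$ then satisfies $F\cdot N>0$ and $\operatorname{div}F<0$. By (3), $u-\psi$ has a strict local maximum at $x$. So for small $s>0$ we may test with $\eta=(u-\psi-(u-\psi)(x)+s)_+$ near $x$, extended by zero. Monotonicity gives the contradiction
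$$
0\le\int(|\nabla u|^{p-2}\nabla u-F)\cdot\nabla\eta=\int\eta\operatorname{div}F-\int_\Gamma\eta\,F\cdot\frac N{|N|}<0 .
$$

## 3. Proof of Theorem 2

In this section, constants depend only on $n,p,c_1,\kappa$. We may assume $\operatorname{osc}_{\Omega_1}u=1$. Put $m(r)=\operatorname{osc}_{\Omega_r}u$ and $r_0=\theta/(1+\kappa)<1/4$. The gap $g=f_+-f_-$ satisfies
$$
\varepsilon+c_1|x'|^2\le g(x')\le\varepsilon+\kappa|x'|^2 .
$$

It suffices to prove
$$
m(r)\le Cr^\gamma\qquad\text{for }\sqrt\varepsilon\le r\le r_0, \tag{7}
$$
with some $\gamma>0$ in case (a), and with $\gamma=1-\frac n{p-1}$ in case (b). Indeed, if $2\rho(z)\le r_0$, apply Theorem 1 and use $\Omega_{z,\rho(z)/4}\subset\Omega_{2\rho(z)}$. If $2\rho(z)>r_0$, Theorem 1 alone gives the claim.

Fix $r$ with $\sqrt\varepsilon\le r\le r_0$.

### (a) The case $n\ge3$

As in [LY, DYZ], the gain comes from the connectedness of the sphere $\{|x'|=r\}$. We show that $m(r)\le(1-c_0)\,m(2r)$ for a constant $c_0\in(0,1)$. Iterating this gives (7).

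We may assume $m(2r)>0$. Put $v=(u-\inf_{\Omega_{2r}}u)/m(2r)$, so that $0\le v\le1$ in $\Omega_{2r}$. Let $R=\theta r$ and
$$
S=\big\{\big(x',\tfrac12(f_++f_-)(x')\big):|x'|=r\big\}.
$$
Replacing $v$ by $1-v$ if necessary, we may assume that $v\ge\frac12$ at some point of $S$.

For $a\in S$ the ball $B_R(a)$ is admissible. The corresponding set $E$ is star-shaped about $a$: by the first inequality of Lemma 3, a ray from $a$ can cross $\Gamma\cap B_R(a)$ only outwards. For $x\in E$ we have $\frac34r\le\rho(x)\le2r$ and $\Omega_{x,\rho(x)/4}\subset\Omega_{2r}$. So Theorem 1 gives a constant $K\ge1$ such that
$$
|v(x)-v(a)|\le K|x-a|/R\quad\text{on }\overline E. \tag{8}
$$

**Claim.** *Let $q=n/(p-1)$. There is a constant $c\in(0,1)$ such that, if $a\in S$ and $v(a)\ge s$ with $0<s\le\frac12$, then $v\ge cs^{q+1}$ on $E\cap\overline{B_{R/2}(a)}$.*

To prove this, put $\tau=s/(2K)$. By (8), $v\ge s/2$ where $|x-a|\le\tau R$. On $\overline E\setminus B_{\tau R}(a)$, compare $v$ with
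$$
w(x)=\frac s2\,\tau^q\Big(\frac{R^q}{|x-a|^q}-1\Big).
$$
Suppose that $v-w$ has a negative minimum on this set.

* The minimum is not on $|x-a|=\tau R$ or on $|x-a|=R$, since $w\le v$ there.
* It is not at any other point of $\Gamma$, since $\nabla(v-w)\cdot N>0$ there by Lemma 3.
* At an interior minimum, $\nabla v=\nabla w\ne0$ and $\nabla^2v\ge\nabla^2w$. Then (1) gives $\sum_i\lambda_i\nabla^2w[\xi_i,\xi_i]\le0$, with $\xi_1$ radial. But with $t=|x-a|$, this sum is a positive multiple of
$$
(p-1)(t^{-q})''+\frac{n-1}t\,(t^{-q})'=pq\,t^{-q-2}>0 .
$$

Hence $v\ge w$, and the claim follows.

Since $n\ge3$, any two points of $S$ are joined by a chain of at most $C$ points of $S$ with steps of length at most $R/2$. Every point of $\Omega_1\cap\{|x'|=r\}$ lies within distance $(1+\kappa)r^2/2\le R/2$ of $S$. So a bounded number of applications of the claim gives $v\ge c_0$ on $\Omega_1\cap\{|x'|=r\}$.

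Testing the equation with $(c_0-v)_+\mathbf 1_{\Omega_r}$ now gives $v\ge c_0$ in $\Omega_r$. Thus $m(r)\le(1-c_0)\,m(2r)$. ∎

### (b) The case $p>n+1$

Let $\chi=\chi(x')\ge0$ be a smooth cutoff that is supported in $\{|x'|<\frac12\}$ and equals $1$ on $\{|x'|\le\frac14\}$. By Theorem 1, $|\nabla u|\le C$ on the support of $\nabla\chi$. Let
$$
T=\min\big\{(u-\inf\nolimits_{\Omega_r}u)_+,\ m(r)\big\}.
$$
Then $\nabla u\cdot\nabla T\ge0$ almost everywhere, and $\nabla T=\nabla u$ in $\Omega_r$. Testing the equation with $\chi T$ gives
$$
\int_{\Omega_r}|\nabla u|^p\le m(r)\int_{\Omega_1}|\nabla u|^{p-1}|\nabla\chi|\le C\,m(r). \tag{9}
$$

Write $x_n=f_-(x')+t\,g(x')$ with $0<t<1$, so that $dx=g\,dx'\,dt$. Recall that $g\ge c_1|x'|^2$ and $|\nabla f_\pm|\le\kappa$. By (9) and Fubini's theorem, there is a $t$ for which $U(x')=u(x',f_-(x')+t\,g(x'))$ satisfies
$$
\int_{|x'|<r}|\nabla U|^p\,|x'|^2\,dx'\le C\,m(r).
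$$

Since $p>n+1$, we can fix $s$ with $n-1<s<p\,\frac{n-1}{n+1}$. Then $\frac{2s}{p-s}<n-1$. Morrey's inequality in $\mathbb R^{n-1}$ and Hölder's inequality give
$$
\begin{aligned}
\operatorname*{osc}_{|x'|<r}U&\le Cr^{1-\frac{n-1}s}\Big(\int_{|x'|<r}|\nabla U|^s\Big)^{\frac1s}\\
&\le Cr^{1-\frac{n-1}s}\,m(r)^{\frac1p}\Big(\int_{|x'|<r}|x'|^{-\frac{2s}{p-s}}\Big)^{\frac1s-\frac1p}\le Cr^{1-\frac{n+1}p}\,m(r)^{\frac1p}.
\end{aligned}
$$

Each vertical segment of $\Omega_r$ has length at most $C\rho^2$, and $|\nabla u|\le C/\rho$ on it by Theorem 1. So $u$ varies by at most $C\rho\le Cr$ along it. With Young's inequality we obtain
$$
m(r)\le Cr^{\frac{p-n-1}p}\,m(r)^{\frac1p}+Cr\le\tfrac12m(r)+Cr^{\frac{p-n-1}{p-1}} .
$$
This is (7) with $\gamma=1-\frac n{p-1}$. ∎
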